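\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Li}{Li}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}

\title[Zero-free regions and the error term in the PNT: short proofs]{On zero-free regions and the error term in the prime number theorem for Beurling systems: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Zero-free region, Prime Number Theorem with remainder, Beurling generalized number systems, renewal equation}

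\begin{abstract}
Broucke determined, up to the constant in a secondary term, how large the error in the Prime Number Theorem can be for a Beurling number system with a given zero-free region. We give short proofs of both his upper bound and his theorem on its sharpness. The upper bound follows from a single count of zeros. The example is constructed from first principles, without regular variation, without asymptotics for the Diamond--Montgomery--Vorhauer function, and without a discretization theorem. It also raises the constant in the oscillation estimate from $1-\delta$ to any number below $2$.
\end{abstract}

\maketitle

\section{Introduction}

The size of the error term $\psi(x)-x$ in the Prime Number Theorem (PNT) is governed by the zeros of the Riemann zeta function near the line $\sigma=1$. Ingham \cite{In32} asked for the precise form of this dependence. Suppose that the region $\sigma>1-f(\log\abs{t})$ contains no zeros. A zero on its boundary at height $\e^{u}$ contributes a term of size about $x\exp(-f(u)\log x-u)$ to the explicit formula. The natural benchmark is therefore $x\e^{-\omega(x)}$, where
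\[
	\omega(x)\coloneqq\inf_{u\ge0}\bigl(f(u)\log x+u\bigr).
\]
Pintz \cite{Pi80} proved that this benchmark is correct up to factors $\e^{\pm\eps\omega(x)}$. In the upper bound, Johnston \cite{Jo24} replaced $\eps$ by an explicit function tending to $0$, and Bellotti \cite{Be25} removed it for the Vinogradov--Korobov region.

For Beurling zeta functions, many different zero-free regions can occur. Broucke \cite{Br25} found the order of the secondary term in the exponent in that setting, by proving an upper bound and constructing examples that nearly attain it. The purpose of this paper is to give simpler proofs of these two theorems.

\subsection{Beurling generalized number systems}
Following Beurling \cite{Beurling}, let $\MP$ be an unbounded sequence of reals $1<p_{1}\le p_{2}\le\dotsb$, and let $\MN$ be the multiset of their finite products, including $1$. We write $\pi_{\MP}$ and $N_{\MP}$ for the two counting functions, and
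\[
	\psi_{\MP}(x)\coloneqq\sum_{p_{j}^{\nu}\le x}\log p_{j},\qquad
	\zeta_{\MP}(s)\coloneqq\sum_{n\in\MN}n^{-s}=\prod_{j\ge1}(1-p_{j}^{-s})^{-1}.
\]
The systems of interest satisfy
\begin{equation}\label{axiom}
	N_{\MP}(x)=Ax+O(x^{\theta})\quad\text{for some $A>0$ and $0\le\theta<1$.}
\end{equation}
Then $\zeta_{\MP}$ is holomorphic in $\sigma>\theta$ apart from a simple pole at $s=1$, and the classical $3$-$4$-$1$ argument shows that it has no zeros with $\sigma\ge1$; see \cite{DZ16}. R\'ev\'esz \cite{Re24} extended the theorems of Pintz to these systems. Earlier, Diamond, Montgomery, and Vorhauer \cite{DMV} had shown that \eqref{axiom} implies nothing better than a zero-free region of de la Vall\'ee Poussin type.

\subsection{Statement of the results}
Call $f\colon[0,\infty)\to(0,1)$ \emph{admissible} if it tends to $0$, is bounded away from $0$ on bounded sets, and is $C^{1}$, decreasing, and strictly convex on some half-line $[U,\infty)$. For large $x$, the infimum defining $\omega(x)$ is then attained at a single point $u_{0}(x)$, which tends to $\infty$ and satisfies
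\begin{equation}\label{u0}
	f'\bigl(u_{0}(x)\bigr)=-\frac{1}{\log x},\qquad \omega(x)=f\bigl(u_{0}(x)\bigr)\log x+u_{0}(x).
\end{equation}
We say that $f$ is \emph{regularly varying of index $-\alpha$} if $f(\lambda u)/f(u)\to\lambda^{-\alpha}$ as $u\to\infty$ for every $\lambda>0$. The case $\alpha=0$ is slow variation. In that case the upper bound uses Broucke's condition
\begin{equation}\label{curvature}
	\limsup_{u\to\infty}\frac{\abs{f'(\lambda u)}}{\abs{f'(u)}}<1\quad\text{for every }\lambda>1.
\end{equation}

\begin{theorem}\label{upper}
Let $f$ be admissible and regularly varying of index $-\alpha$, where $0\le\alpha\le1$. If $\alpha=0$, assume \eqref{curvature}. Suppose that $(\MP,\MN)$ satisfies \eqref{axiom} and that $\zeta_{\MP}$ has no zeros with $\abs{t}\ge1$ and $\sigma>1-f(\log\abs{t})$. Then for every $\delta>0$,
\[
	\psi_{\MP}(x)-x\ll_{\delta}x\exp\Bigl(-\omega(x)+\bigl(\tfrac{4}{1-\theta}+\delta\bigr)f\bigl(u_{0}(x)\bigr)u_{0}(x)\Bigr)u_{0}(x)^{9}.
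\]
\end{theorem}

Since $u_{0}(x)\le\omega(x)$, this contains \cite[Theorem 1.5]{Br25}. The further hypothesis $\frac1{f(u)}\log\frac1{f(u)}=o(u)$, imposed there when $\alpha=0$, is not needed.

\begin{theorem}\label{sharp}
Let $f$ be admissible with $uf(u)\to\infty$, and let $0<c<2$. There is a Beurling number system $(\MP,\MN)$ with the following properties.
\begin{enumerate}
	\item There is $A>0$ such that $N_{\MP}(x)=Ax+O_{\eps}(x^{1/2+\eps})$ for every $\eps>0$.
	\item $\psi_{\MP}(x)-x=\Omega_{\pm}\bigl(x\exp\bigl(-\omega(x)+c\,f(u_{0}(x))u_{0}(x)\bigr)\bigr)$.
	\item In the half-plane $\sigma>1/2$, infinitely many zeros of $\zeta_{\MP}$ lie on the contour $\sigma=1-f(\log\abs{t})$, and all other zeros lie to its left.
\end{enumerate}
\end{theorem}

The case $c=1$ contains \cite[Theorem 1.6]{Br25}, which has $1-\delta$ in place of $c$ and assumes that $f$ is regularly varying, with \eqref{curvature} when $\alpha=0$.

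Our proof of Theorem \ref{upper} uses the same two external results as Broucke's, namely an explicit formula and a zero-density estimate. The proof in \cite{Br25} divides the zeros into as many as five classes and treats $\alpha=0$ and $\alpha>0$ separately. We order the zeros by the size of their contribution and apply the density estimate once.

For Theorem \ref{sharp} we keep the known plan. Creating zeros by multiplying translates of one entire function $G$, and then choosing the primes at random, is the method of \cite{DMV}. Placing many zeros so that their contributions have the same phase is the idea of \cite{Br25}. The simplification comes from three changes.
\begin{itemize}
	\item The proof in \cite{Br25} imports from \cite{DMV} the location of the zeros of $G$ and asymptotic expansions for the inverse transform of $\log G$. We need only a zero-free strip, together with upper and lower bounds that follow from a maximum principle.
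	\item We put the blocks of zeros so far apart that only one matters at each point where we evaluate $\psi$. (Rapidly increasing frequencies play a similar role in \cite{BDV20}.) The comparison of neighbouring blocks in \cite[Lemma 2.1]{Br25} disappears, and regular variation with it.
	\item We draw the primes as Broucke and Vindas do \cite{BV24}, but replace their uniform bound for exponential sums by a one-line bound for an expectation.
\end{itemize}
The resulting proof of Theorem \ref{sharp} quotes nothing beyond textbook analysis.

\subsection{Outline of the paper}
Section \ref{sec: assumptions} records two consequences of convexity, and Section \ref{sec: upper} proves Theorem \ref{upper}. We introduce $G$ in Section \ref{sec: G} and prove Theorem \ref{sharp} in Section \ref{sec: sharp}. Section \ref{sec: remarks} comments on the constant $c$.

\subsection{Notations}
We write $s=\sigma+\I t$ and $\rho=\beta+\I\gamma$. The number of zeros of $\zeta_{\MP}$ with $\beta\ge\sigma$ and $\abs{\gamma}\le T$ is $N(\sigma,T)$, and zeros are always counted with multiplicity. The relation $F=\Omega_{\pm}(H)$ means that $\limsup F/H>0$ and $\liminf F/H<0$. The symbol $\ast$ denotes additive convolution on the real line. Implied constants may depend on $f$ and on the number system.

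\section{Two consequences of the assumptions}\label{sec: assumptions}

\begin{lemma}\label{convexity}
Let $f$ be admissible.
\begin{enumerate}
	\item[(a)] We have $uf'(u)\to0$ as $u\to\infty$. Hence $u_{0}(x)$ and $\omega(x)$ are $o(\log x)$.
	\item[(b)] If $f$ is regularly varying of index $-\alpha<0$, then \eqref{curvature} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By convexity, $\frac{u}{2}\abs{f'(u)}\le f(u/2)-f(u)\to0$. The rest follows from \eqref{u0}.

(b) Put $\mu=(1+\lambda)/2$. Comparing derivatives with the slopes of chords gives
\[
	\frac{\abs{f'(\lambda u)}}{\abs{f'(u)}}\le\frac{f(\mu u)-f(\lambda u)}{f(u)-f(\mu u)}\longrightarrow\frac{\mu^{-\alpha}-\lambda^{-\alpha}}{1-\mu^{-\alpha}}.
\]
The limit is less than $1$ because $w\mapsto w^{-\alpha}$ is strictly convex.
\end{proof}

\section{The refined Pintz--R\'ev\'esz bound}\label{sec: upper}

We quote two results about systems satisfying \eqref{axiom}. The first is R\'ev\'esz's explicit formula (\cite[Theorem 5.1]{Re21}, corrected in \cite[Proposition 1]{Re24}), which gives\footnote{In these references the sum of $x^{\rho}/\rho$ runs over the zeros with $\abs{\gamma}\le T$ to the right of a path in the strip $(\theta+b)/2\le\sigma\le b$. The height $T$ belongs to a sequence with gaps at most $2$, and the error is $O_{b}((x^{b}+x/T)\log^{3}(x+T))$. Take $T\in[x-2,x]$. The zeros with $\beta<b$ contribute $O_{b}(x^{b}\log^{2}x)$, since $N((\theta+b)/2,T)\ll_{b}T\log T$ by \cite[Lemma 3.5]{Re21}.}, for each $b\in(\theta,1)$,
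\begin{equation}\label{explicit}
	\abs{\psi_{\MP}(x)-x}\le\sum_{\beta\ge b,\ \abs{\gamma}\le x}\frac{x^{\beta}}{\abs{\rho}}+O_{b}\bigl(x^{b}(\log x)^{3}\bigr).
\end{equation}
The second is the zero-density theorem \cite[Theorem 1.2]{Br24}. It implies that
\begin{equation}\label{density}
	N(\sigma,T)\ll T^{D(1-\sigma)^{B}}(\log T)^{C}\quad\text{uniformly for }\sigma_{0}\le\sigma\le1,\ T\ge2,
\end{equation}
with $D=4/(1-\theta)$, $B=1$, $C=9$, and $\sigma_{0}=(1+\theta)/2$. Thus Theorem \ref{upper} is a special case of the next statement, which also contains \cite[Theorem 3.1]{Br25}.

\begin{theorem}\label{general}
In addition to the hypotheses of Theorem \ref{upper}, assume \eqref{density} for some $D>0$, $B\ge1$, $C\ge0$, and $\sigma_{0}\in(\theta,1)$. Then for every $\delta>0$,
\[
	\psi_{\MP}(x)-x\ll_{\delta}x\exp\Bigl(-\omega(x)+(D+\delta)f\bigl(u_{0}(x)\bigr)^{B}u_{0}(x)\Bigr)u_{0}(x)^{C}.
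\]
\end{theorem}

\begin{proof}
Let $x$ be large, and abbreviate $L=\log x$, $u_{0}=u_{0}(x)$, $\omega=\omega(x)$. Fix $\lambda>1$ with $\lambda^{2B+1}D\le D+\delta$. The function $H(u)=f(u)L+u$ is convex on $[U,\infty)$, has minimum $\omega$, and has derivative $1-\abs{f'(u)}/\abs{f'(u_{0})}$. Condition \eqref{curvature} holds by hypothesis or by Lemma \ref{convexity}(b). So there is $K>0$, independent of $x$, with $H'(\lambda u_{0})\ge1/K$ and $H'(u_{0}/\lambda)\le-1/K$. By convexity, for $u\ge U$ and $y\ge0$,
\begin{equation}\label{window}
	H(u)\le\omega+y\quad\Longrightarrow\quad u_{0}/\lambda-Ky\le u\le\lambda u_{0}+Ky.
\end{equation}

Fix $0<\eps\le\min\{1-\sigma_{0},1/(4DK)\}$ so small that every zero with $\beta\ge1-\eps$ has $\abs{\gamma}\ge\e^{U}$. This is possible since no zero lies on $\sigma=1$. For such a zero put $u=\log\abs{\gamma}$ and define $y(\rho)$ by
\[
	\frac{x^{\beta}}{\abs{\gamma}}=x\e^{-\omega-y(\rho)},\qquad\text{that is,}\qquad \omega+y(\rho)=(1-\beta)L+u.
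\]
The zero-free region gives $\omega+y(\rho)\ge H(u)$, so $y(\rho)\ge0$. Let $n(y)$ count these zeros with $y(\rho)\le y$. Taking $b=1-\eps$ in \eqref{explicit} and using $\omega=o(L)$, we get
\begin{equation}\label{layers}
	\psi_{\MP}(x)-x\ll x\e^{-\omega}\Bigl(1+\int_{0}^{\infty}n(y)\e^{-y}\dif y\Bigr).
\end{equation}

If $y(\rho)\le y$, then \eqref{window} applies to $u$, and therefore
\[
	(1-\beta)L\le\omega+y-u\le H(u_{0}/\lambda)+y-u\le f(u_{0}/\lambda)L+(K+1)y.
\]
Hence $n(y)\le N(1-\eta_{y},\e^{v_{y}})$, where
\[
	v_{y}=\lambda u_{0}+Ky,\qquad \eta_{y}=\min\bigl\{\eps,\ f(u_{0}/\lambda)+(K+1)y/L\bigr\}.
\]
The map $\eta\mapsto\eta^{B}$ is increasing and $B$-Lipschitz on $[0,1]$, so
\[
	\eta_{y}^{B}v_{y}\le\lambda u_{0}\eta_{y}^{B}+K\eps y\le\lambda u_{0}f(u_{0}/\lambda)^{B}+\Bigl(\lambda B(K+1)\frac{u_{0}}{L}+K\eps\Bigr)y.
\]
For large $x$ the coefficient of $y$ is at most $1/(2D)$, since $u_{0}=o(L)$. Also $f(u_{0}/\lambda)\le\lambda^{2}f(u_{0})$, by regular variation. Now \eqref{density} yields
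\[
	n(y)\ll\exp\bigl((D+\delta)f(u_{0})^{B}u_{0}+y/2\bigr)(u_{0}+y)^{C}\qquad(y\ge0),
\]
and inserting this in \eqref{layers} proves the theorem.
\end{proof}

\section{A smooth Diamond--Montgomery--Vorhauer function}\label{sec: G}

Fix $a$ with $c<a<2$. Let $\vphi$ be a smooth function of integral $1$ that is positive on $(a,2)$ and zero elsewhere. Put
\[
	\Phi(z)\coloneqq\int_{a}^{2}\vphi(w)\e^{-zw}\dif w,\qquad G(z)\coloneqq1-\Phi(z),\qquad g(w)\coloneqq w\sum_{n\ge1}\frac{\vphi^{\ast n}(w)}{n}.
\]
The function $G$ of \cite{DMV}, and its expansion in convolution powers, correspond to taking for $\vphi$ the indicator function of $[1,2]$.

\begin{lemma}\label{lemma G}
We have
\begin{equation}\label{decay}
	\Phi(z)\ll\frac{\e^{2\max\{0,-\Re z\}}}{1+\abs{z}^{2}}.
\end{equation}
Moreover $G(0)=0$, and there is $\kappa>0$ such that every other zero of $G$ has $\Re z\le-\kappa$.
\end{lemma}

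\begin{proof}
The trivial estimate and two integrations by parts give \eqref{decay}. Hence the entire function $G$ has only finitely many zeros with $\Re z\ge-1$. If $\Re z\ge0$ and $z\ne0$, then $\Re\e^{-zw}<1$ for almost every $w>0$, so $\Re\Phi(z)<1$ and $G(z)\neq0$.
\end{proof}

The next proof is the classical averaging argument for a renewal equation, familiar also from the study of Buchstab's function.

\begin{lemma}\label{lemma g}
The function $g$ is smooth, nonnegative, and zero for $w\le a$. Both $g$ and $g'$ are bounded, and $g(w)\gg1$ for large $w$. For $\Re z>0$,
\begin{equation}\label{log G}
	G(z)=\exp\Bigl(-\int_{0}^{\infty}\frac{g(w)}{w}\e^{-zw}\dif w\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $\vphi^{\ast n}$ is positive on $(na,2n)$ and zero elsewhere, so the series for $g$ is locally finite. This gives the first assertion. It also gives $g(w)>0$ for large $w$, because consecutive intervals $(na,2n)$ eventually overlap. The Laplace transform of $\vphi^{\ast n}$ is $\Phi^{n}$, and $\abs{\Phi(z)}\le\Phi(\Re z)<1$ for $\Re z>0$. So \eqref{log G} is the power series of $\log(1-\Phi)$.

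Write $\vphi_{1}(w)=w\vphi(w)$. By symmetry of the factors, $w\vphi^{\ast n}(w)/n=(\vphi_{1}\ast\vphi^{\ast(n-1)})(w)$ for $n\ge2$. Summing over $n$ gives $g=\vphi_{1}+\vphi\ast g$. Thus
\[
	g(w)=\int_{a}^{2}\vphi(y)g(w-y)\dif y\qquad(w>2),
\]
and $g'$ satisfies the same equation. Each value is thus an average of values on $[w-2,w-a]$. By induction in steps of length $a$, for any $W\ge0$ the values of $g$ on $[W,\infty)$ lie between its minimum and maximum on $[W,W+2]$, and likewise for $g'$. Take $W=0$ for the upper bounds and $W$ large for the lower bound.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec: sharp}

\subsection{The setup}
We shall choose a rapidly increasing sequence $\tau_{1}<\tau_{2}<\dotsb$, with $\tau_{1}$ sufficiently large in terms of $f$, $c$, and $\vphi$. Put
\[
	T_{k}=\e^{\tau_{k}},\qquad L_{k}=\frac{1}{\abs{f'(\tau_{k})}},\qquad x_{k}=\e^{L_{k}},\qquad M_{k}=\bigl\lceil\exp\bigl(c\,\tau_{k}f(\tau_{k})\bigr)\bigr\rceil.
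\]
By \eqref{u0},
\begin{equation}\label{at xk}
	u_{0}(x_{k})=\tau_{k},\qquad \e^{-\omega(x_{k})}=x_{k}^{-f(\tau_{k})}/T_{k}.
\end{equation}
As $\tau_{k}\to\infty$ we have $M_{k}\to\infty$ and $M_{k}=T_{k}^{o(1)}$, and $L_{k}/\tau_{k}\to\infty$ by Lemma \ref{convexity}(a).

Given $\tau_{1},\dotsc,\tau_{k-1}$, take $\tau_{k}$ so large that
\begin{gather}
	M_{k}\exp\bigl(-a\tau_{k}f(\tau_{k}+1)\bigr)\le 2^{-k-3}/\sup g,\label{small}\\
	a\tau_{k}\ge L_{k-1}\quad\text{and}\quad\sum_{j<k}M_{j}x_{k}^{-f(\tau_{j}+1)}\le\e^{-\omega(x_{k})}\qquad(k\ge2).\label{sparse}
\end{gather}
Condition \eqref{small} can be met because $a>c$ and $\tau f(\tau+1)=\tau f(\tau)+o(1)\to\infty$, by Lemma \ref{convexity}(a). Condition \eqref{sparse} can be met because $\omega(x)=o(\log x)$. It implies $T_{k}\ge T_{k-1}^{2}$.

For each $m=1,\dotsc,M_{k}$ choose a number $\gamma$ with
\[
	0\le\gamma-T_{k}-mT_{k}^{3/4}\le1,\qquad \sin(\gamma L_{k})=(-1)^{k+1}.
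\]
This is possible since $L_{k}\ge2\pi$. Let $R_{k}$ be the set of the $2M_{k}$ points $1-f(\log\gamma)\pm\I\gamma$ obtained in this way. Every $\rho\in R_{k}$ lies on the prescribed contour and satisfies
\begin{equation}\label{block}
	T_{k}\le\abs{\gamma}\le2T_{k},\qquad 1/2<1-f(\tau_{k})\le\beta\le1-f(\tau_{k}+1).
\end{equation}

\subsection{The continuous system}
For $x\ge1$ define
\begin{equation}\label{psiB}
	\psi_{\MB}(x)\coloneqq x-1-\log x-\sum_{k\ge1}\sum_{\rho\in R_{k}}\int_{0}^{\log x}g(v/\tau_{k})\e^{\rho v}\dif v,\qquad \Pi_{\MB}(x)\coloneqq\int_{1}^{x}\frac{\dif\psi_{\MB}(y)}{\log y}.
\end{equation}
These functions are real, since $R_{k}$ is closed under conjugation. The factor $g(v/\tau_{k})$ vanishes for $v\le a\tau_{k}$. So \eqref{small} and \eqref{block} give, for all $v\ge0$,
\[
	\sum_{k\ge1}\sum_{\rho\in R_{k}}g(v/\tau_{k})\e^{\beta v}\le\frac{\e^{v}}{4}\mathbf{1}_{v\ge a\tau_{1}}\le\frac{\e^{v}-1}{2}.
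\]
With $\Li(x)=\int_{1}^{x}\frac{1-1/y}{\log y}\dif y$, it follows that $\frac12\dif\Li\le\dif\Pi_{\MB}\le\frac32\dif\Li$. In particular $\Pi_{\MB}$ is continuous, strictly increasing, unbounded, and $O(x)$. The same bound justifies termwise integration for $\sigma>1$. From $\int_{1}^{\infty}y^{-s}\dif\Li(y)=\log\frac{s}{s-1}$ and \eqref{log G} we obtain
\begin{equation}\label{product}
	\zeta_{\MB}(s)\coloneqq\exp\int_{1}^{\infty}y^{-s}\dif\Pi_{\MB}(y)=\frac{s}{s-1}\prod_{k\ge1}\prod_{\rho\in R_{k}}G\bigl(\tau_{k}(s-\rho)\bigr).
\end{equation}

\subsection{Bounding $\zeta_{\MB}$}
Let $\sigma\ge1/2$ and $\rho\in R_{k}$. By \eqref{decay},
\[
	\Phi\bigl(\tau_{k}(s-\rho)\bigr)\ll\frac{T_{k}}{1+(t-\gamma)^{2}},
\]
with a constant depending only on $\vphi$. The intervals $I_{\rho}=[\gamma-T_{k}^{2/3},\gamma+T_{k}^{2/3}]$, taken over all $k$ and all $\rho\in R_{k}$, are pairwise disjoint, and $T_{k}/2\le\abs{t}\le3T_{k}$ on $I_{\rho}$. The sum of $\abs{\Phi(\tau_{k}(s-\rho))}$ over all $k$ and $\rho$ with $t\notin I_{\rho}$ is $\ll\sum_{k}M_{k}T_{k}^{-1/3}$. It is therefore at most $1/2$ when $\tau_{1}$ is large.

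Consequently the product in \eqref{product} converges locally uniformly in $\sigma\ge1/2$. After removing the factor with $t\in I_{\rho}$, if there is one, the product has modulus between $1/2$ and $2$. So the only singularity of $\zeta_{\MB}$ in this half-plane is a simple pole at $s=1$. For $\abs{t}\ge1$ we have $\zeta_{\MB}(s)\ll1$ outside the intervals, and $\zeta_{\MB}(s)\ll1+T_{k}/(1+(t-\gamma)^{2})$ on $I_{\rho}$. Hence, for every $\eps>0$ and uniformly in $\sigma\ge1/2$,
\begin{equation}\label{L1}
	\int_{\abs{t}\ge1}\frac{\abs{\zeta_{\MB}(\sigma+\I t)}}{\abs{t}^{1+\eps}}\dif t\ll_{\eps}1+\sum_{k\ge1}M_{k}T_{k}^{-\eps}<\infty.
\end{equation}

\subsection{The zeros of $\zeta_{\MB}$}
Each point of each $R_{k}$ is a zero of $\zeta_{\MB}$ on the contour. Let $s$ be any other zero with $\sigma\ge1/2$. By the previous subsection, there are $k$ and $\rho\in R_{k}$ with $t\in I_{\rho}$ and $G(\tau_{k}(s-\rho))=0$. Lemma \ref{lemma G} gives $\sigma\le1-f(\log\abs{\gamma})-\kappa/\tau_{k}$. Both $\log\abs{t}$ and $\log\abs{\gamma}$ lie in $[\tau_{k}-1,\tau_{k}+2]$, so Lemma \ref{convexity}(a) gives
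\[
	\abs[\big]{f(\log\abs{t})-f(\log\abs{\gamma})}\le3\abs{f'(\tau_{k}-1)}<\kappa/\tau_{k}.
\]
Thus $\sigma<1-f(\log\abs{t})$, and $\zeta_{\MB}$ has property (3).

\subsection{The oscillation of $\psi_{\MB}$}
Take $x=x_{k}$ in \eqref{psiB}. By \eqref{sparse}, the blocks $R_{j}$ with $j>k$ contribute nothing. A point of $R_{j}$ with $j<k$ contributes $O(x^{\beta})$, so these blocks contribute $O(x\e^{-\omega(x)})$ in total, by \eqref{block} and \eqref{sparse}. For $\rho\in R_{k}$ we integrate by parts. Since $g$ and $g'$ are bounded and $1/\rho=1/(\I\gamma)+O(\gamma^{-2})$,
\[
	\int_{0}^{L_{k}}g(v/\tau_{k})\e^{\rho v}\dif v=\frac{x^{\rho}}{\I\gamma}\,g(L_{k}/\tau_{k})+O\Bigl(\frac{x^{\beta}}{\tau_{k}\abs{\gamma}}\Bigr).
\]
The real part of $x^{\rho}/(\I\gamma)$ is $x^{\beta}\sin(\gamma L_{k})/\gamma=(-1)^{k+1}x^{\beta}/\abs{\gamma}$. Therefore
\[
	(-1)^{k}\bigl(\psi_{\MB}(x)-x\bigr)=\bigl(g(L_{k}/\tau_{k})+O(1/\tau_{k})\bigr)\sum_{\rho\in R_{k}}\frac{x^{\beta}}{\abs{\gamma}}+O\bigl(x\e^{-\omega(x)}\bigr).
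\]
Here $g(L_{k}/\tau_{k})\gg1$ by Lemma \ref{lemma g}. Each of the $2M_{k}$ terms of the sum is at least $\frac12x\e^{-\omega(x)}$, by \eqref{at xk} and \eqref{block}. As $M_{k}\to\infty$, we conclude that for large $k$
\begin{equation}\label{oscillation}
	(-1)^{k}\bigl(\psi_{\MB}(x_{k})-x_{k}\bigr)\gg M_{k}x_{k}\e^{-\omega(x_{k})}\ge x_{k}\exp\bigl(-\omega(x_{k})+c\,f(u_{0}(x_{k}))u_{0}(x_{k})\bigr).
\end{equation}

\subsection{The random primes and conclusion of the proof}
Define $1=q_{0}<q_{1}<\dotsb$ by $\Pi_{\MB}(q_{j})=j$. As in \cite{BV24}, choose $p_{j}\in(q_{j-1},q_{j}]$ independently at random, with the restriction of $\dif\Pi_{\MB}$ as its law, and let $\MP=(p_{j})_{j\ge1}$.

\emph{Properties (2) and (3) hold for every outcome.} We have $\abs{\pi_{\MP}-\Pi_{\MB}}\le1$. Partial summation gives $\sum_{p_{j}\le x}\log p_{j}=\psi_{\MB}(x)+O(\log x)$, and higher prime powers add at most $\pi_{\MP}(\sqrt{x})\log x\ll\sqrt{x}\log x$. Since $\omega(x)=o(\log x)$, property (2) follows from \eqref{oscillation}.

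For $\sigma>1$ we have $\zeta_{\MP}=\zeta_{\MB}\e^{Z+Q}$, where
\[
	Z(s)=\sum_{j\ge1}\bigl(p_{j}^{-s}-\E p_{j}^{-s}\bigr),\qquad Q(s)=\sum_{j\ge1}\sum_{\nu\ge2}\frac{p_{j}^{-\nu s}}{\nu}.
\]
The $j$th term of $Z$ has modulus at most $\abs{s}\int_{q_{j-1}}^{q_{j}}y^{-\sigma-1}\dif y$, so $Z$ is holomorphic in $\sigma>0$. The function $Q$ is holomorphic in $\sigma>1/2$ and bounded in each half-plane $\sigma\ge1/2+\eps$. Thus $\zeta_{\MP}$ continues to $\sigma>1/2$ with the same zeros and the same simple pole as $\zeta_{\MB}$. This proves (3). The residue $A=\lim_{\sigma\to1^{+}}(\sigma-1)\zeta_{\MP}(\sigma)$ is nonzero, and hence positive.

\emph{Property (1) holds almost surely.} The variables $Y_{j}=\Re(p_{j}^{-s}-\E p_{j}^{-s})$ are independent, with $\E Y_{j}=0$, $\abs{Y_{j}}\le2$, and $\E Y_{j}^{2}\le\E p_{j}^{-2\sigma}$. Since $\e^{y}\le1+y+2y^{2}$ for $\abs{y}\le2$, Fatou's lemma gives
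\[
	\E\abs{\e^{Z(s)}}\le\prod_{j\ge1}\bigl(1+2\E p_{j}^{-2\sigma}\bigr)\le\exp\Bigl(2\int_{1}^{\infty}y^{-2\sigma}\dif\Pi_{\MB}(y)\Bigr)\ll_{\eps}1\qquad(\sigma\ge1/2+\eps).
\]
Combine this with \eqref{L1}, Tonelli's theorem, and the boundedness of $Q$ for each outcome. We find that almost surely
\begin{equation}\label{area}
	\int_{1/2+\eps}^{2}\int_{\abs{t}\ge1}\frac{\abs{\zeta_{\MP}(\sigma+\I t)}}{\abs{t}^{1+\eps}}\dif t\dif\sigma<\infty\qquad\text{for all }\eps\in\{\tfrac15,\tfrac16,\tfrac17,\dotsc\}.
\end{equation}

Fix such an outcome and such an $\eps$. The rest is the usual Perron argument. By \eqref{area}, the inner integral is finite for some $\sigma=\sigma_{1}\in(1/2+\eps,1/2+2\eps)$, and there are arbitrarily large $T$ with $\int_{\sigma_{1}}^{2}\abs{\zeta_{\MP}(\sigma\pm\I T)}\dif\sigma\le T$. Using these heights, we move the line of integration in Perron's formula for $\int_{1}^{x}N_{\MP}$ from $\sigma=2$ to $\sigma=\sigma_{1}$. Taking differences, we obtain
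\[
	\int_{x}^{x+1}N_{\MP}(y)\dif y=Ax+\frac{A}{2}+\frac{1}{2\pi\I}\int_{\sigma_{1}-\I\infty}^{\sigma_{1}+\I\infty}\zeta_{\MP}(s)\frac{(x+1)^{s+1}-x^{s+1}}{s(s+1)}\dif s.
\]
The numerator is $\ll x^{\sigma_{1}}\min\{\abs{s},x\}\le x^{\sigma_{1}+\eps}\abs{s}^{1-\eps}$, so the last integral is $O_{\eps}(x^{1/2+3\eps})$. Finally, $N_{\MP}(x)$ lies between $\int_{x-1}^{x}N_{\MP}$ and $\int_{x}^{x+1}N_{\MP}$. This proves (1) and completes the proof of Theorem \ref{sharp}.\qed

\section{A remark on the constant}\label{sec: remarks}

The two endpoints of the support of $\vphi$ have separate roles. The right endpoint $2$ makes each factor in \eqref{product} of size $O(T_{k})$ on $\sigma=1/2$, which is what \eqref{L1} needs. The left endpoint $a$ determines, through \eqref{small}, how many zeros a block can hold while the prime measure stays positive. For the function of \cite{DMV} the endpoints are in the ratio $1:2$, which accounts for the constant $1-\delta$ in \cite{Br25}. Our argument uses no formula for $G$, so $a$ may be as close to $2$ as we please.

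A gap remains between the two theorems. For systems with property (1), Theorem \ref{upper} gives the constant $8+\delta$ in front of $f(u_{0}(x))u_{0}(x)$, while Theorem \ref{sharp} attains every constant below $2$. We do not determine the optimal value.

\end{document}
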